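\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\runinhead}[1]{\par\medskip\noindent\textbf{#1.}\enspace\ignorespaces}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A conjecture of Johnson and Schechtman]{Embeddings into $L_p$ of a finite measure and a conjecture of Johnson and Schechtman}
\author{Claude}
\date{Autonomous unpublished manuscript}

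\begin{abstract}
We study which subspaces of non-separable $L_p$-spaces, $2<p<\infty$, embed into $L_p(\mu)$ for a finite measure $\mu$. Johnson and Schechtman conjectured that $\ell_p(\omega_1)$ is the only obstruction. We disprove this, in ZFC, by a space $Z$ with an unconditional basis, and we also refute the analogous statement at every uncountable cardinal. We then show that a subspace of an $L_p$-space contains neither $\ell_p(\omega_1)$ nor $Z$ exactly when it admits an injective operator into a Hilbert space which is bounded below on every copy of $\ell_2$. For subspaces of $\ell_p(\Gamma,\ell_2)\oplus L_p(\mu)$ these two spaces are the only obstructions; as a consequence, the original conjecture holds for subspaces of $\ell_p(\Gamma)\oplus L_p(\mu)$. Finally, a second example shows that the two obstructions do not suffice in general.
\end{abstract}

\maketitle
\tableofcontents

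\section{Introduction}

Fix $1\le p<\infty$. We call a Banach space \emph{$\sigma$-embeddable} if it is isomorphic to a subspace of $L_p(\mu)$ for some finite, or equivalently $\sigma$-finite, measure $\mu$. Separable subspaces of $L_p$-spaces are $\sigma$-embeddable, and so are Hilbert spaces of arbitrary dimension. For $p\ne2$ the basic example of a space which is not is $\ell_p(\omega_1)$; in the range $1<p<2$ this is a theorem of Enflo and Rosenthal \cite{ER}.

Johnson and Schechtman \cite{JS} proved that for $1\le p<2$ there is no other obstruction: a subspace of an $L_p$-space is $\sigma$-embeddable if and only if it does not contain $\ell_p(\omega_1)$. They conjectured that the same is true for $2<p<\infty$. In that range they verified the conjecture for complemented subspaces. For a general subspace they showed that the absence of $\ell_p(\omega_1)$ is equivalent to the existence of an injective operator into a Hilbert space. The conjecture is recorded as an open problem in Rodr\'iguez's survey \cite[Section~1]{Rod}, and we know of no later progress on it.

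Our first aim is to show that the conjecture is false for every $2<p<\infty$. The counterexample is the space $Z$ of scalar families $a=(a_{\alpha n})_{\alpha<\omega_1,\,n\in\N}$ for which
\begin{equation}\label{eq:Z}
\norm a=\max\Bigl\{\Bigl(\sum_{\alpha}\Bigl(\sum_n|a_{\alpha n}|^2\Bigr)^{p/2}\Bigr)^{1/p},\
\Bigl(\sum_{\alpha,n}4^{-n}|a_{\alpha n}|^2\Bigr)^{1/2}\Bigr\}<\infty .
\end{equation}
The second term is strong enough to exclude $\ell_p(\omega_1)$, but too weak to control the copies of $\ell_2$ formed by the rows. The verification is short. Our second aim, which takes most of the work, is to show that $Z$ is a canonical obstruction and to find out how much of the conjecture survives once $Z$ is forbidden as well.

The method is taken from the treatment of uncountable direct sums by Acuaviva and Kania \cite[Section~4]{AK}. To transfer primariness to such sums, they show that an operator interacts with a given coordinate on a countable set only, close off under these interactions to obtain a transfinite block decomposition, and make the constants uniform by a pigeonhole argument. We apply this scheme to embeddings and subspaces. The main change is in the support reduction. Outside a countable set of coordinates our operators need not vanish, but they are dominated by a prescribed Hilbertian norm. Both counterexamples come from choosing that norm too small.

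Section~\ref{sec:prelim} collects the classical tools. In Section~\ref{sec:main} we state the results, disprove the conjecture, and prove the two structure theorems. Section~\ref{sec:second} contains the second counterexample. We do not obtain a complete list of obstructions for arbitrary subspaces of $L_p$, and Section~\ref{sec:open} describes what remains.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation and classical tools}

From now on $2<p<\infty$. Scalars are real or complex, $\N=\{1,2,\dots\}$, subspaces are closed, and operators are bounded and linear. The words `embeds' and `contains' refer to isomorphic copies. We write $A\approx B$ if the two quantities are comparable with constants independent of the vectors or coefficients involved.

We shall work in spaces
\begin{equation}\label{eq:L}
L=\Bigl(\bigoplus_{\gamma\in\Gamma}L_p(\mu_\gamma)\Bigr)_{\ell_p},
\end{equation}
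where each $\mu_\gamma$ is a probability measure. The coordinates of $x\in L$ are denoted by $x(\gamma)$, and $P_\Delta$ is the coordinate projection associated with $\Delta\subseteq\Gamma$. By Maharam's theorem \cite{Mah}, every $L_p$-space embeds isometrically into such an $L$ in which each $\mu_\gamma$ is the usual product measure on a set $\{-1,1\}^{K_\gamma}$.

Besides Khintchine's inequality, we use the following results.

\begin{enumerate}[label=(T\arabic*),ref=(T\arabic*)]
\item\label{T:KP} (Kadec--Pe{\l}czy\'nski \cite{KP}.) A semi-normalised sequence $(x_n)$ in $L$ such that $\norm{x_n(\gamma)}_2\to0$ for every $\gamma$ has a subsequence equivalent to the unit vector basis of $\ell_p$. In particular, it does not lie in a copy of $\ell_2$. Also, every normalised weakly null sequence in $L$ has a subsequence dominated by the unit vector basis of $\ell_2$.
\item\label{T:B} (Burkholder \cite{Bur}.) There is $b=b(p)\ge1$ such that every finite martingale difference sequence $(d_j)$ satisfies
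\[
b^{-1}\Bigl\|\sum d_j\Bigr\|_p\le\Bigl\|\Bigl(\sum|d_j|^2\Bigr)^{1/2}\Bigr\|_p\le b\Bigl\|\sum d_j\Bigr\|_p .
\]
\item\label{T:R} (Rosenthal \cite{Ros}.) For independent mean-zero random variables $f_j\in L_p$,
\[
\Bigl\|\sum f_j\Bigr\|_p\approx\Bigl(\sum\norm{f_j}_p^p\Bigr)^{1/p}+\Bigl(\sum\norm{f_j}_2^2\Bigr)^{1/2},
\]
with constants depending only on $p$.
\item\label{T:M} (Maurey \cite{Mau}.) If $E$ has type~$2$, there is $\tau$ such that every operator $S$ from a subspace of $E$ into a Hilbert space extends to $E$ with norm at most $\tau\norm S$.
\item\label{T:L} (Lindenstrauss \cite{Lin}; see also \cite{HMVZ}.) Every reflexive space $X$ has a biorthogonal system $(x_j,x_j^*)$ such that the $x_j$ span a dense subspace of $X$ and the $x_j^*$ span a dense subspace of $X^*$. Consequently, each functional on $X$ vanishes on all but countably many $x_j$.
\end{enumerate}

\subsection{Kadec--Pe{\l}czy\'nski operators}

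\begin{definition}
A \emph{Kadec--Pe{\l}czy\'nski operator}, or \emph{KP operator}, on a Banach space $X$ is an injective operator from $X$ into a Hilbert space which is bounded below on every subspace isomorphic to $\ell_2$. The lower bound may depend on the subspace.
\end{definition}

The existence of a KP operator is an isomorphic invariant and passes to subspaces. For a countable $\Delta\subseteq\Gamma$, choose $\theta_\gamma>0$ with $\sum_{\gamma\in\Delta}\theta_\gamma^2\le1$ and define the contraction
\[
J_\Delta\colon L\to\Bigl(\bigoplus_{\gamma\in\Delta}L_2(\mu_\gamma)\Bigr)_{\ell_2},\qquad
J_\Delta x=(\theta_\gamma x(\gamma))_{\gamma\in\Delta}.
\]
By \ref{T:KP}, $J_\Delta$ is a KP operator on $P_\Delta L$. In particular, \emph{every $\sigma$-embeddable space admits a KP operator}.

\subsection{Sums with an auxiliary Hilbertian norm}

Let $Y$ be a Banach space with a Hilbertian seminorm $\norm\cdot_\circ\le\norm\cdot$. For a set $I$, let $Y[I]$ be the Banach space of families $y=(y_i)_{i\in I}$ in $Y$ with
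\[
\norm y=\max\Bigl\{\Bigl(\sum_i\norm{y_i}^p\Bigr)^{1/p},\ \Bigl(\sum_i\norm{y_i}_\circ^2\Bigr)^{1/2}\Bigr\}<\infty .
\]
Such norms originate in Rosenthal's space $X_p$ \cite{Ros}; for countable $I$ they are essentially the $(p,2)$-sums of Alspach \cite{Als}. The coordinate inclusions $\iota_i\colon Y\to Y[I]$ are isometric.

The second expression in the norm defines a contraction $j$ from $Y[I]$ into a Hilbert space $H$, and $j$ is injective if $\norm\cdot_\circ$ is a norm. The map $y\mapsto(y,jy)$ embeds $Y[I]$ into $\ell_p(I,Y)\oplus H$. Hence $Y[I]$ embeds into an $L_p$-space whenever $Y$ does.

For a cardinal $\kappa$, we write $Z(\kappa)=\ell_2[\kappa]$, where $\ell_2$ carries the auxiliary norm
\[
\norm a_\circ=\Bigl(\sum_n4^{-n}|a_n|^2\Bigr)^{1/2}.
\]
Thus $Z(\omega_1)$ is the space $Z$ of \eqref{eq:Z}, and its unit vectors form a $1$-unconditional basis.

\section{Obstructions to $\sigma$-embeddability}\label{sec:main}

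\subsection{Overview and main results}

Our first result settles the conjecture.

\begin{theorem}[The counterexample]\label{thm:A}
Let $\kappa$ be an uncountable cardinal. The space $Z(\kappa)$ embeds into $\ell_p(\kappa,\ell_2)\oplus\ell_2(\kappa)$, hence into an $L_p$-space, and does not contain $\ell_p(\omega_1)$. It does not embed into $\ell_p(\Lambda)\oplus L$ for any set $\Lambda$ and any $L$ as in \eqref{eq:L} with $|\Gamma|<\kappa$.

In particular, $Z$ is a subspace of an $L_p$-space which does not contain $\ell_p(\omega_1)$ and is not $\sigma$-embeddable.
\end{theorem}

What $Z$ lacks is a KP operator. The next theorem says that, together with $\ell_p(\omega_1)$, it accounts for every failure of this kind.

\begin{theorem}[Dichotomy]\label{thm:B}
A subspace of an $L_p$-space admits a KP operator if and only if it contains neither $\ell_p(\omega_1)$ nor $Z$.
\end{theorem}

For a class which includes both $Z$ and all $\sigma$-embeddable spaces, this leads to a corrected form of the conjecture.

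\begin{theorem}[Hilbertian summands]\label{thm:C}
Let $\Gamma'$ be a set, let $\mu$ be a finite measure, and let $X$ be a subspace of $\ell_p(\Gamma',\ell_2)\oplus L_p(\mu)$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is $\sigma$-embeddable;
\item $X$ admits a KP operator;
\item $X$ contains neither $\ell_p(\omega_1)$ nor $Z$.
\end{enumerate}
\end{theorem}

The summands $\ell_2$ cannot be replaced by $L_p[0,1]$.

\begin{theorem}[A further obstruction]\label{thm:D}
There is a subspace $W$ of $\ell_p(\omega_1,L_p[0,1])\oplus\ell_2(\omega_1)$ with an unconditional basis which contains neither $\ell_p(\omega_1)$ nor $Z$ and is not $\sigma$-embeddable.
\end{theorem}

\subsection{Applications and consequences}

The original conjecture does hold when the part of the measure which is not $\sigma$-finite is purely atomic.

\begin{corollary}\label{cor:atomic}
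Let $\mu$ be a finite measure. A subspace of $\ell_p(\Lambda)\oplus L_p(\mu)$ is $\sigma$-embeddable if and only if it does not contain $\ell_p(\omega_1)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:A}, no such subspace contains $Z$. Apply Theorem~\ref{thm:C}.
\end{proof}

\begin{corollary}
If a complemented subspace of an $L_p$-space contains $Z$, then it contains $\ell_p(\omega_1)$.
\end{corollary}

\begin{proof}
A complemented subspace without $\ell_p(\omega_1)$ is $\sigma$-embeddable by \cite[Corollary~1]{JS}, whereas $Z$ is not.
\end{proof}

For exponents $1\le q<2$, Johnson and Schechtman also proved a version for every uncountable $\kappa$: a subspace of an $L_q$-space without $\ell_q(\kappa)$ embeds into an $\ell_q$-sum of fewer than $\kappa$ spaces $L_q(\mu_\gamma)$ with $\mu_\gamma$ finite \cite[Theorem~2]{JS}. By Theorem~\ref{thm:A}, the corresponding statement for $p>2$ fails at every such $\kappa$.

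The table summarises the situation for $p>2$, with $\mu$ finite.

\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Class} & \textbf{Obstructions} & \textbf{Source}\\
\midrule
complemented subspaces of $L_p$-spaces & $\ell_p(\omega_1)$ only & \cite{JS}\\
subspaces of $\ell_p(\Gamma)\oplus L_p(\mu)$ & $\ell_p(\omega_1)$ only & Corollary~\ref{cor:atomic}\\
subspaces of $\ell_p(\Gamma,\ell_2)\oplus L_p(\mu)$ & exactly $\ell_p(\omega_1)$ and $Z$ & Theorem~\ref{thm:C}\\
subspaces of $\ell_p(\Gamma,L_p[0,1])\oplus L_p(\mu)$ & these two do not suffice & Theorem~\ref{thm:D}\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Support lemmas}

The first lemma is our substitute for the countable-support lemmas of \cite[Section~4]{AK}.

\begin{lemma}[Support reduction]\label{lem:support}
Let $S$ be an operator from $Y[I]$ into a Hilbert space. For all but countably many $i\in I$,
\[
\norm{S\iota_iy}\le2\norm S\,\norm y_\circ\qquad(y\in Y).
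\]
\end{lemma}

\begin{proof}
Suppose that for uncountably many $i$ there is a unit vector $y_i$ with $\norm{S\iota_iy_i}>2\norm S\norm{y_i}_\circ$. Then there is $\eta>0$ such that $\norm{S\iota_iy_i}\ge\eta$ for infinitely many of them. Let $F$ consist of $N$ such indices. Averaging over signs gives
\begin{align*}
\sum_{i\in F}\norm{S\iota_iy_i}^2
=\mathbb E\Bigl\|S\sum_{i\in F}\pm\iota_iy_i\Bigr\|^2
&\le\norm S^2\Bigl(N^{2/p}+\sum_{i\in F}\norm{y_i}_\circ^2\Bigr)\\
&\le\norm S^2N^{2/p}+\frac14\sum_{i\in F}\norm{S\iota_iy_i}^2 .
\end{align*}
Hence $\frac34N\eta^2\le\norm S^2N^{2/p}$, which is false for large $N$.
\end{proof}

Taking for $Y$ the scalar field with $\norm\cdot_\circ=0$, we recover the known fact that $\ell_p(\omega_1)$ has no injective operator into a Hilbert space.

We next set up the block decompositions. Let $L$ be as in \eqref{eq:L}, with $\mu_\gamma$ the product measure on $\{-1,1\}^{K_\gamma}$. Assume that the sets $\Gamma$ and $K_\gamma$ $(\gamma\in\Gamma)$ are pairwise disjoint, and let $\Sigma$ be their union. For $C\subseteq\Sigma$ define
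\[
(Q_Cx)(\gamma)=
\begin{cases}
\mathbb E\bigl(x(\gamma)\mid\text{the coordinates in }C\cap K_\gamma\bigr),&\gamma\in C,\\
0,&\gamma\notin C.
\end{cases}
\]
These contractive projections commute with every $P_\Delta$ and satisfy $Q_CQ_{C'}=Q_{C\cap C'}$. If $F$ is finite, then $Q_F$ has finite rank, and $Q_Cx$ is the limit of $Q_Fx$ along the finite sets $F\subseteq C$. Every $x\in L$ satisfies $Q_Cx=x$ for some countable $C$.

The following closing-off argument is essentially \cite[Lemma~2]{JS}. We include it in the form needed below.

\begin{lemma}[Invariant blocks]\label{lem:closing}
For every subspace $X$ of $L$ there is a family $\mathcal A$ of subsets of $\Sigma$, containing $\varnothing$ and closed under unions of chains, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Q_CX\subseteq X$ for every $C\in\mathcal A$;
\item if $\gamma\in C\cap\Gamma$, $C\in\mathcal A$ and $K_\gamma$ is countable, then $K_\gamma\subseteq C$;
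\item every $B\subseteq\Sigma$ is contained in some $C\in\mathcal A$ with $|C|\le|B|+\aleph_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $(x_j)$ in $X$ as in \ref{T:L}, and countable sets $S_j\subseteq\Sigma$ with $Q_{S_j}x_j=x_j$. For finite $F\subseteq\Sigma$, only countably many $j$ satisfy $Q_Fx_j\ne0$. Let $\varphi(F)$ be the union of the corresponding sets $S_j$ and of all countable $K_\gamma$ with $\gamma\in F\cap\Gamma$. This is a countable set, and $\varphi(\varnothing)=\varnothing$.

Let $\mathcal A$ consist of the sets $C$ with $\varphi(F)\subseteq C$ for every finite $F\subseteq C$. Closure under chains and (ii) are immediate, and (iii) follows by iterating $\varphi$ countably many times. If $C\in\mathcal A$ and $Q_Cx_j\ne0$, then $Q_Fx_j\ne0$ for some finite $F\subseteq C$. Thus $S_j\subseteq C$ and $Q_Cx_j=x_j$. This proves (i).
\end{proof}

\begin{lemma}[Block estimates]\label{lem:blocks}
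Let $(C_\alpha)$ be an increasing transfinite sequence of subsets of $\Sigma$, and put $D_\alpha=Q_{C_{\alpha+1}}-Q_{C_\alpha}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $x_\alpha\in\ran D_\alpha$ and only finitely many are non-zero, then for every set $F$ of indices
\[
\Bigl\|\sum_\alpha x_\alpha\Bigr\|\le b\Bigl(\sum_\alpha\norm{x_\alpha}^2\Bigr)^{1/2},\qquad
\Bigl\|\sum_{\alpha\in F}x_\alpha\Bigr\|\le b^2\Bigl\|\sum_\alpha x_\alpha\Bigr\|.
\]
\item For every $x\in L$ we have $\sum_\alpha\norm{D_\alpha x}^p\le b^p\norm x^p$.
\item In each coordinate $\gamma$, the $D_\alpha$ act as mutually orthogonal projections on $L_2(\mu_\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinate $\gamma$, the operators $Q_{C_\alpha}$ vanish until $\gamma$ enters $C_\alpha$. From then on they are conditional expectations with respect to a filtration. This gives (c), and allows us to apply \ref{T:B} in each coordinate and sum the $p$th powers.

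The first inequality in (a) then follows from the triangle inequality in $L_{p/2}$, and the second from the monotonicity of the square function. For (b), complete finitely many of the $D_\alpha x$ to a martingale difference sequence with sum $x$, and use $\sum|d_j|^p\le(\sum|d_j|^2)^{p/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}: the counterexample}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The embedding into $\ell_p(\kappa,\ell_2)\oplus\ell_2(\kappa)$ is $y\mapsto(y,jy)$. Since $j$ is injective, $Z(\kappa)$ does not contain $\ell_p(\omega_1)$.

Suppose that $T\colon Z(\kappa)\to\ell_p(\Lambda)\oplus L$ is an embedding, where $|\Gamma|<\kappa$. For each $\gamma\in\Gamma$, apply Lemma~\ref{lem:support} to the operator $y\mapsto(Ty)(\gamma)\in L_2(\mu_\gamma)$. The exceptional indices for all these operators form a set of cardinality at most $|\Gamma|\cdot\aleph_0<\kappa$. Choose $\alpha<\kappa$ outside it, and put $x_n=T\iota_\alpha e_n$, where $(e_n)$ is the unit vector basis of $\ell_2$.

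The sequence $(x_n)$ is equivalent to $(e_n)$. Since $\norm{e_n}_\circ=2^{-n}$, we have $\norm{x_n(\gamma)}_2\to0$ for every $\gamma\in\Gamma$. Its coordinates in $\ell_p(\Lambda)$ also tend to zero, because it is weakly null. Regarding each point of $\Lambda$ as a one-point probability space, we contradict \ref{T:KP}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}: finding a copy of $Z$}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We have seen that $\ell_p(\omega_1)$ has no KP operator. Neither does $Z$: by Lemma~\ref{lem:support}, every operator $S$ from $Z$ into a Hilbert space satisfies $S\iota_\alpha e_n\to0$ for some $\alpha$. This proves one implication.

Conversely, suppose that $X\subseteq L$ has no KP operator and does not contain $\ell_p(\omega_1)$. We construct a copy of $Z$ in $X$. There is a countable $\Delta_*\subseteq\Gamma$ such that $P_{\Delta_*}$ is injective on $X$. Otherwise we could recursively choose $\omega_1$ unit vectors in $X$ with disjoint supports in $\Gamma$, and they would span $\ell_p(\omega_1)$.

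\smallskip\noindent\emph{Copies of $\ell_2$ which almost avoid a countable set.}
We claim that for every countable $\Delta$ with $\Delta_*\subseteq\Delta\subseteq\Gamma$ there are $u_n\in X$ and $M<\infty$ such that
\begin{equation}\label{eq:un}
2\norm c_2\le\Bigl\|\sum_nc_nu_n\Bigr\|\le M\norm c_2\quad(c\in\ell_2),\qquad
\norm{P_\Delta u_n}\le\tfrac12\,4^{-n}.
\end{equation}
The operator $J_\Delta$ is injective on $X$ but is not a KP operator. It therefore fails to be bounded below on some $E\subseteq X$ isomorphic to $\ell_2$.

Suppose that $P_\Delta$ were bounded below on a finite-codimensional subspace $E_0$ of $E$. Then $P_\Delta E_0$ would be a copy of $\ell_2$ in $P_\Delta L$, so $J_\Delta=J_\Delta P_\Delta$ would be bounded below on $E_0$. Being injective, it would be bounded below on $E$, a contradiction.

Now give $E$ an equivalent Hilbertian norm which is at most half the original norm. By the preceding paragraph, we may successively choose orthonormal vectors $u_n$ with $\norm{P_\Delta u_n}$ as small as we wish. This proves the claim.

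\smallskip\noindent\emph{The blocks.}
Let $\mathcal A$ be given by Lemma~\ref{lem:closing}. We construct an increasing sequence $(C_\alpha)_{\alpha<\omega_1}$ of countable members of $\mathcal A$, starting with some $C_0\supseteq\Delta_*$ and taking unions at limit stages. Put $\Delta_\alpha=C_\alpha\cap\Gamma$.

Given $C_\alpha$, choose $(u_n)$ and $M_\alpha$ as in \eqref{eq:un} for $\Delta=\Delta_\alpha$. Then choose $C_{\alpha+1}\supseteq C_\alpha$ so that $Q_{C_{\alpha+1}}u_n=u_n$ for all $n$. Define
\[
x_{\alpha n}=u_n-Q_{C_\alpha}u_n\in X,\qquad
y_{\alpha n}=P_{\Delta_\alpha}x_{\alpha n},\qquad
d_{\alpha n}=x_{\alpha n}-y_{\alpha n}=u_n-P_{\Delta_\alpha}u_n .
\]
All three vectors belong to $\ran D_\alpha$, and $d_{\alpha n}$ is supported in $\Delta_{\alpha+1}\setminus\Delta_\alpha$. By \eqref{eq:un},
\begin{equation}\label{eq:dn}
\norm{y_{\alpha n}}\le4^{-n},\qquad
\norm c_2\le\Bigl\|\sum_nc_nd_{\alpha n}\Bigr\|\le M_\alpha\norm c_2 .
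\end{equation}

Put $g_\alpha=x_{\alpha1}$. This is a non-zero vector of $X$, so $J_{\Delta_*}g_\alpha\ne0$. There are $M\in\N$ and an uncountable $B\subseteq\omega_1$ such that $M_\alpha\le M$ and $\norm{J_{\Delta_*}g_\alpha}\ge1/M$ for all $\alpha\in B$. The vectors $J_{\Delta_*}g_\alpha$ are orthogonal by Lemma~\ref{lem:blocks}(c). Together with part (a) of that lemma, this gives
\begin{equation}\label{eq:g}
M^{-1}\norm c_2\le\Bigl\|\sum_{\alpha\in B}c_\alpha g_\alpha\Bigr\|\le b(M+1)\norm c_2
\end{equation}
for finitely supported $c$.

\smallskip\noindent\emph{The embedding.}
Split $B$ into uncountable sets $B_1$ and $B_2$, and fix an injection $\phi\colon B_1\times\N\to B_2$. Set
\[
z_{\alpha n}=x_{\alpha n}+2^{-n}g_{\phi(\alpha,n)}\in X\qquad(\alpha\in B_1,\ n\in\N).
\]
Let $a=(a_{\alpha n})$ be finitely supported on $B_1\times\N$, and denote the two expressions in \eqref{eq:Z} by $N_p(a)$ and $N_2(a)$, in that order. Write $\sum a_{\alpha n}z_{\alpha n}=u+v$, where
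\[
u=\sum a_{\alpha n}x_{\alpha n},\qquad v=\sum2^{-n}a_{\alpha n}g_{\phi(\alpha,n)} .
\]
Since $B_1\cap B_2=\varnothing$, Lemma~\ref{lem:blocks}(a) gives $\norm{u+v}\approx\norm u+\norm v$. By \eqref{eq:g}, $\norm v\approx N_2(a)$.

It remains to estimate $u$. Disjointness of supports and \eqref{eq:dn} give
\[
N_p(a)\le\Bigl\|\sum a_{\alpha n}d_{\alpha n}\Bigr\|\le MN_p(a).
\]
Applying Lemma~\ref{lem:blocks}(a) for each fixed $n$, and then the Cauchy--Schwarz inequality, we obtain
\[
\Bigl\|\sum a_{\alpha n}y_{\alpha n}\Bigr\|\le b\sum_n4^{-n}\Bigl(\sum_\alpha|a_{\alpha n}|^2\Bigr)^{1/2}\le bN_2(a).
\]
Hence $N_p(a)-bN_2(a)\le\norm u\le MN_p(a)+bN_2(a)$. Therefore
\[
\Bigl\|\sum a_{\alpha n}z_{\alpha n}\Bigr\|\approx\max\{N_p(a),N_2(a)\},
\]
and the vectors $z_{\alpha n}$ span a copy of $Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}: constructing the embedding}

The idea is to approximate all the coordinate maps simultaneously by operators dominated by the KP operator. The approximations can then be placed on independent events of small probability.

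\begin{proof}[Proof of Theorem \ref{thm:C}]
We know that (i) implies (ii), and Theorem~\ref{thm:B} shows that (ii) and (iii) are equivalent. Assume that $J\colon X\to\ell_2(K'')$ is a KP operator.

\smallskip\noindent\emph{Normalisation.}
Embed $L_p(\mu)$ into $L_p(\{-1,1\}^{K'})$, where $K'$ is disjoint from $K''$, and put $K_0=K'\cup K''$. With $r_k$ denoting the Rademacher functions, the map
\[
(f,\xi)\mapsto f+\sum_{k\in K''}\xi_kr_k
\]
embeds $L_p(\mu)\oplus\ell_2(K'')$ into $L_p(\{-1,1\}^{K_0})$. The $L_2$-norm of the image is at least $\norm\xi$. Replace $X$ by the graph of $J$, and represent each summand $\ell_2$ by Rademacher functions. We may then assume that $X\subseteq L$, where $\Gamma=\{0\}\cup\Gamma'$, and that:
\begin{itemize}
\item the operator $h\colon X\to L_2(\mu_0)$, $hx=x(0)$, is a KP operator;
\item for $\gamma\in\Gamma'$ the set $K_\gamma$ is countable, and $x(\gamma)$ lies in the closed span $H_\gamma$ of $\{r_k:k\in K_\gamma\}$ for every $x\in X$.
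\end{itemize}
Equip $H_\gamma$ with the $L_2$-norm, and let $\pi_\gamma\colon X\to H_\gamma$ be the coordinate map. By Khintchine's inequality,
\begin{equation}\label{eq:normX}
\norm x\approx\norm{x(0)}_p+\Bigl(\sum_{\gamma\in\Gamma'}\norm{\pi_\gamma x}^p\Bigr)^{1/p}\qquad(x\in X).
\end{equation}

\smallskip\noindent\emph{One coordinate.}
Fix $\gamma\in\Gamma'$ and $\varepsilon>0$. We first show that, for some $c>0$,
\begin{equation}\label{eq:eps}
\norm{\pi_\gamma x}\le\varepsilon\norm x+c\norm{hx}\qquad(x\in X).
\end{equation}
If not, there are unit vectors $x_n$ with $hx_n\to0$ and $\norm{\pi_\gamma x_n}\ge\varepsilon$. Since $X$ is reflexive and $h$ is injective, $(x_n)$ is weakly null. After passing to a subsequence, $(\pi_\gamma x_n)$ is equivalent to the unit vector basis of $\ell_2$, and $(x_n)$ is dominated by that basis by \ref{T:KP}. Thus $(x_n)$ spans a copy of $\ell_2$ on which $h$ is not bounded below, a contradiction.

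The space $E=X\oplus_2L_2(\mu_0)$ has type~$2$; let $\tau$ be its constant in \ref{T:M}. By \eqref{eq:eps}, the formula $S(\varepsilon x,c\,hx)=\pi_\gamma x$ defines an operator of norm at most $\sqrt2$ on a subspace of $E$. Extend it to $\widetilde S\colon E\to H_\gamma$ by \ref{T:M}, and put $Ax=\widetilde S(0,c\,hx)$. Then
\begin{equation}\label{eq:one}
\norm{\pi_\gamma-A}\le\sqrt2\,\tau\varepsilon,\qquad
\norm{Ax}\le\sqrt2\,\tau c\norm{hx}\quad(x\in X).
\end{equation}
Note that $\tau$ does not depend on $\varepsilon$.

\smallskip\noindent\emph{All coordinates.}
We claim that for every $\Delta\subseteq\Gamma'$ and every $\varepsilon>0$ there are operators $A_\gamma\colon X\to H_\gamma$ and numbers $t_\gamma\in(0,1]$, for $\gamma\in\Delta$, such that
\begin{equation}\label{eq:all}
\sum_{\gamma\in\Delta}\norm{(\pi_\gamma-A_\gamma)x}^p\le\varepsilon^p\norm x^p,\qquad
\sum_{\gamma\in\Delta}t_\gamma\norm{A_\gamma x}^2\le\norm{hx}^2\qquad(x\in X).
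\end{equation}
We argue by induction on $|\Delta|$. If $\Delta$ is countable, use \eqref{eq:one} with errors whose $p$th powers sum to at most $\varepsilon^p$, and then take the $t_\gamma$ small enough.

Let $\lambda=|\Delta|$ be uncountable. By Lemma~\ref{lem:closing} there is an increasing sequence $(C_\alpha)_{\alpha<\lambda}$ in $\mathcal A$, continuous at limit stages, such that
\[
C_0=\varnothing,\qquad|C_\alpha|\le|\alpha|+\aleph_0<\lambda,\qquad\Delta\subseteq\bigcup_{\alpha<\lambda}C_\alpha .
\]
The sets $\Delta_\alpha=\Delta\cap(C_{\alpha+1}\setminus C_\alpha)$ partition $\Delta$. Each $D_\alpha$ maps $X$ into itself, and Lemma~\ref{lem:closing}(ii) gives $\pi_\gamma D_\alpha=\pi_\gamma$ for $\gamma\in\Delta_\alpha$.

Apply the induction hypothesis to $\Delta_\alpha$ with error $\varepsilon/b$, obtaining $A'_\gamma$ and $t_\gamma$. Put $A_\gamma=A'_\gamma D_\alpha$ for $\gamma\in\Delta_\alpha$. By parts (b) and (c) of Lemma~\ref{lem:blocks},
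\begin{align*}
\sum_{\gamma\in\Delta}\norm{(\pi_\gamma-A_\gamma)x}^p
&=\sum_\alpha\sum_{\gamma\in\Delta_\alpha}\norm{(\pi_\gamma-A'_\gamma)D_\alpha x}^p
\le\frac{\varepsilon^p}{b^p}\sum_\alpha\norm{D_\alpha x}^p\le\varepsilon^p\norm x^p,\\
\sum_{\gamma\in\Delta}t_\gamma\norm{A_\gamma x}^2
&\le\sum_\alpha\norm{hD_\alpha x}^2\le\norm{hx}^2 .
\end{align*}
This proves the claim.

\smallskip\noindent\emph{The finite measure.}
Apply \eqref{eq:all} with $\Delta=\Gamma'$ and with $\varepsilon$ so small that \eqref{eq:normX} yields
\begin{equation}\label{eq:normA}
\norm x\approx\norm{x(0)}_p+\Bigl(\sum_{\gamma\in\Gamma'}\norm{A_\gamma x}^p\Bigr)^{1/p}.
\end{equation}
Define $s_\gamma\in(0,1]$ by $s_\gamma^{1-2/p}=t_\gamma$. Let $\nu$ be the product, over $\gamma\in\Gamma'$, of the measures $\mu_\gamma\otimes dt_\gamma'$, where $dt'_\gamma$ is Lebesgue measure on a copy of $[0,1]$. On that copy put $\xi_\gamma=s_\gamma^{-1/p}\mathbf 1_{[0,s_\gamma]}$.

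For each $x\in X$, the random variables $f_\gamma=(A_\gamma x)\otimes\xi_\gamma$ are independent and have mean zero. Moreover,
\[
\norm{f_\gamma}_p\approx\norm{A_\gamma x},\qquad\norm{f_\gamma}_2^2=t_\gamma\norm{A_\gamma x}^2,
\]
with constants independent of $\gamma$. By \ref{T:R}, the series $Vx=\sum_\gamma f_\gamma$ converges in $L_p(\nu)$ and
\[
\norm{Vx}_p\approx\Bigl(\sum_\gamma\norm{A_\gamma x}^p\Bigr)^{1/p}+\Bigl(\sum_\gamma t_\gamma\norm{A_\gamma x}^2\Bigr)^{1/2}.
\]
The last term is at most $\norm{hx}\le\norm{x(0)}_p$. In view of \eqref{eq:normA}, the map $x\mapsto(x(0),Vx)$ embeds $X$ into $L_p(\mu_0)\oplus_pL_p(\nu)$. This is the $L_p$-space of a finite measure.
\end{proof}

\section{An obstruction invisible to Hilbertian subspaces}\label{sec:second}

We now prove Theorem~\ref{thm:D}. The example reproduces the defect of $Z$ only in the limit of small scales, so that no single copy of $\ell_2$ detects it. To detect it, we use the additive set function obtained from weak limits of square functions. This device is familiar from \cite[Section~9]{JMST}; see also the use of weak limits of squares in \cite{HOS}.

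\subsection{The space $W$}

Let $\mathcal D$ be the set of half-open dyadic subintervals of $[0,1)$, and write $|I|$ for the length of $I$. For a scalar family $a=(a_{I,k})_{I\in\mathcal D,\,k\in\N}$ put
\[
s_k(a)=\Bigl(\sum_{I\in\mathcal D}|a_{I,k}|^2\mathbf 1_I\Bigr)^{1/2}.
\]
Let $Y$ be the space of those $a$ for which
\[
\norm a=\max\Bigl\{\Bigl\|\Bigl(\sum_ks_k(a)^2\Bigr)^{1/2}\Bigr\|_p,\ \Bigl(\sum_k2^{kp}\norm{s_k(a)}_2^p\Bigr)^{1/p}\Bigr\}<\infty .
\]
Give it the auxiliary Hilbertian norm
\[
\norm a_\circ=\Bigl(\sum_k4^{-k}\norm{s_k(a)}_2^2\Bigr)^{1/2}\le\norm a ,
\]
and set $W=Y[\omega_1]$. The unit vectors $(e_{I,k})$ form a $1$-unconditional basis of $Y$, and their copies form one of $W$.

\begin{lemma}\label{lem:W}
The space $W$ embeds into $\ell_p(\omega_1,L_p[0,1])\oplus\ell_2(\omega_1)$, and $j$ is a KP operator on $W$.
\end{lemma}

\begin{proof}
Let $(r_{I,k})$ be independent Rademacher functions. To $x=(a^\alpha)_{\alpha<\omega_1}\in W$ associate the random variables
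\[
x(\alpha,0)=\sum_{I,k}a^\alpha_{I,k}\,\mathbf 1_I\otimes r_{I,k},\qquad
x(\alpha,k)=2^k\sum_Ia^\alpha_{I,k}|I|^{1/2}r_{I,k}\quad(k\in\N).
\]
Let $x(0)$ be the Rademacher series whose coefficients are those of $jx$ in a fixed orthonormal basis. By Khintchine's inequality, these coordinates define an embedding of $W$ into a space $L$ as in \eqref{eq:L}. The coordinate $x(0)$ ranges in a copy of $\ell_2(\omega_1)$, and each of the others lies in a separable $L_p$-space. This gives the first assertion.

The operator $j$ is injective. Suppose that $(x_n)$ is normalised in $W$ and $jx_n\to0$. For every $x=(a^\alpha)\in W$,
\[
\norm{s_k(a^\alpha)}_2\le\min\{2^k\norm{jx},\,2^{-k}\norm x\}.
\]
Furthermore, $\norm{x(0)}_2=\norm{jx}$ and
\[
\norm{x(\alpha,k)}_2=2^k\norm{s_k(a^\alpha)}_2,\qquad
\norm{x(\alpha,0)}_2^2=\sum_k\norm{s_k(a^\alpha)}_2^2 .
\]
Thus every coordinate of $x_n$ tends to zero in $L_2$; for the coordinates $(\alpha,0)$ we use dominated convergence in $k$. By \ref{T:KP}, $(x_n)$ does not lie in a copy of $\ell_2$. Hence $j$ is a KP operator.
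\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}

\begin{proof}
By Lemma~\ref{lem:W} and Theorem~\ref{thm:B}, it remains to show that $W$ is not $\sigma$-embeddable. Suppose that $T\colon W\to L_p(\Omega,\mu)$ is an embedding, where $\mu$ is a probability measure. Lemma~\ref{lem:support} provides $\alpha$ such that the embedding $U=T\iota_\alpha$ of $Y$ satisfies $\norm{Uy}_2\le2\norm T\norm y_\circ$.

Put $r=p/2>1$ and $f_{I,k}=|Ue_{I,k}|^2\in L_r(\mu)$. By unconditionality and Khintchine's inequality, there is $C\ge1$ such that, for every finitely supported $a$,
\begin{equation}\label{eq:sq}
C^{-1}\norm a^2\le\Bigl\|\sum_{I,k}|a_{I,k}|^2f_{I,k}\Bigr\|_r\le C\norm a^2,
\qquad\int f_{I,k}\,d\mu\le C4^{-k}|I| .
\end{equation}

\smallskip\noindent\emph{Limiting square functions.}
For $R\in\mathcal D$ and $2^{-n}\le|R|$, put
\[
v_k^n(R)=\sum_{I\subseteq R,\ |I|=2^{-n}}f_{I,k}.
\]
Let $F\subseteq\N$ be finite. Every convex combination, over $n$, of the functions $\sum_{k\in F}v^n_k(R)$ has the form $\sum|a_{I,k}|^2f_{I,k}$, where $s_k(a)=\mathbf 1_R$ for $k\in F$ and $s_k(a)=0$ otherwise. Such an $a$ satisfies $\norm a^2\ge(\#F)|R|^{1/r}$. When $F=\{k\}$, it satisfies $\norm a^2=\max\{|R|^{1/r},4^k|R|\}$.

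In particular, $(v^n_k(R))_n$ is bounded in the reflexive space $L_r(\mu)$. Let $v_k(R)\ge0$ be its weak limit along a fixed free ultrafilter on $\N$. By \eqref{eq:sq} and Mazur's theorem,
\begin{equation}\label{eq:v}
\Bigl\|\sum_{k\in F}v_k(R)\Bigr\|_r\ge C^{-1}(\#F)|R|^{1/r},\qquad
\norm{v_k(R)}_r\le C\max\{|R|^{1/r},4^k|R|\}.
\end{equation}
Writing $V_k=v_k([0,1))$, we also have, for every $m\in\N$,
\begin{equation}\label{eq:V}
\sum_{|R|=2^{-m}}v_k(R)=V_k,\qquad\int V_k\,d\mu\le C4^{-k}.
\end{equation}

\smallskip\noindent\emph{Disjointification.}
Let $B_k=\{V_k>1\}$. By \eqref{eq:V},
\[
\mu(B_k)\le C4^{-k},\qquad\int_{\Omega\setminus B_k}V_k^r\,d\mu\le C4^{-k}.
\]
Fix $N\in\N$. Since each $V_k^r$ is integrable, we can choose $k_1<\dots<k_N$ successively so that
\[
\int_{\Omega\setminus B_{k_l}}V_{k_l}^r\,d\mu\le N^{-r-1},\qquad
\int_{B_{k_i}}V_{k_l}^r\,d\mu\le N^{-r-1}\quad(l<i).
\]
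The sets $B'_l=B_{k_l}\setminus\bigcup_{i>l}B_{k_i}$ are then pairwise disjoint, and
\begin{equation}\label{eq:tail}
\int_{\Omega\setminus B'_l}V_{k_l}^r\,d\mu\le N^{-r}\qquad(1\le l\le N).
\end{equation}

Only now do we choose the scale. Take $m$ with $4^{k_N}2^{-m}\le2^{-m/r}$, and consider
\[
u_l=\bigl(v_{k_l}(R)\bigr)_{|R|=2^{-m}}\in\ell_r^{2^m}(L_r(\mu))\qquad(1\le l\le N).
\]
By \eqref{eq:v}, $\norm{u_l}\le C$ and $\norm{\sum_lu_l}\ge C^{-1}N$. On the other hand, \eqref{eq:V} gives $\sum_Rv_k(R)^r\le V_k^r$ pointwise. Hence $\norm{u_l\mathbf 1_{\Omega\setminus B'_l}}\le1/N$ by \eqref{eq:tail}. The vectors $u_l\mathbf 1_{B'_l}$ have disjoint supports, so
\[
C^{-1}N\le\Bigl\|\sum_{l=1}^Nu_l\Bigr\|\le CN^{1/r}+1 .
\]
As $r>1$, this fails for large $N$.
\end{proof}

\section{Open Problems}\label{sec:open}

\runinhead{Forbidden subspaces} Theorems~\ref{thm:A} and~\ref{thm:D} show that a characterisation of $\sigma$-embeddability by forbidden subspaces must go beyond both $\ell_p(\omega_1)$ and $Z$.

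\begin{question}
Is there a finite, or countable, family $\mathcal B$ of Banach spaces such that a subspace of an $L_p$-space is $\sigma$-embeddable exactly when it contains no member of $\mathcal B$?
\end{question}

\runinhead{Non-separable summands} In the proof of Theorem~\ref{thm:C}, separability of the summands ensures that each coordinate map is carried by a single block.

\begin{question}
Does Theorem~\ref{thm:C} hold for subspaces of $\ell_p(\Gamma,H)$ when $H$ is a non-separable Hilbert space?
\end{question}

\runinhead{Reflection} The three obstructions found so far all have density $\omega_1$.

\begin{question}
Let $X$ be a subspace of an $L_p$-space all of whose subspaces of density $\omega_1$ are $\sigma$-embeddable. Must $X$ be $\sigma$-embeddable?
\end{question}

By Theorem~\ref{thm:B}, such a space admits a KP operator. By Theorem~\ref{thm:C}, the answer is positive for subspaces of $\ell_p(\Gamma,\ell_2)\oplus L_p(\mu)$.

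\end{document}
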